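\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pre}{\preccurlyeq}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\Tv}{T_{\rm v}}
\newcommand{\Th}{T_{\rm h}}

\title{Counting and indexing summit sets in braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Primary: 20F36. Secondary: 20F10, 57K20, 68Q17.
\end{center}

\begin{abstract}
The super summit set of a braid can be exponentially large, even on five strands. We show that, for each fixed number of strands, its size and its $i$-th element can be computed in time polynomial in the word length. The same holds for the set of positive conjugates. When the number of strands is part of the input, computing either size is $\#P$-hard.
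\end{abstract}

\section{Introduction}

The classical way to study conjugacy in the braid group
\[
B_n=\langle \sigma_1,\dots,\sigma_{n-1}\mid
\sigma_i\sigma_j=\sigma_j\sigma_i\ (|i-j|\ge2),\
\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1}\rangle
\]
is to attach to a braid $a$ a finite set of conjugates that depends only on its conjugacy class. Garside \cite{Ga} introduced the first such set. Elrifai and Morton \cite{EM} replaced it by the \emph{super summit set} $C^{sum}(a)$, formed by the conjugates of minimal canonical length.

Franco and Gonz\'alez-Meneses \cite{FG} proved that, for a word $a$ of length $l$, this set can be computed in time $O(kl^2n^4)$, where $k$ is its size. They obtained the analogous bound $O(kl^2n^3)$ for the set $C^{\ge m}(a)$ of conjugates with infimum at least $m$, and so for the set $C^+(a)=C^{\ge0}(a)$ of positive conjugates.

The weak point of these bounds is the factor $k$. It can be exponential in $l$ for fixed $n$, as Gonz\'alez-Meneses \cite{Go} showed for reducible braids and Caruso \cite{Ca} for pseudo-Anosov braids on five strands. Later algorithms \cite{Ge,GG} pass to smaller invariant sets, which they again list element by element. Explicit descriptions exist for special families, such as certain periodic braids \cite{BGG} and positive $3$-braids \cite{CS}. To our knowledge, no general method was known that finds even the number $k$ without visiting $k$ braids.

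Here we remove the factor $k$. For each fixed $n$ and every $a\in B_n$, we construct in time polynomial in $l$ an acyclic directed graph whose maximal paths are in bijection with $C^{sum}(a)$. From it one obtains in polynomial time the number $k$, and the $i$-th element of $C^{sum}(a)$ for any $i\le k$, together with a conjugating braid (Theorem~\ref{main}). One can therefore sample the set uniformly, or list it with polynomial delay in polynomial space. The result holds for the conjugates in any interval $[\Delta^r,\Delta^s]$, so it also covers $C^{\ge m}(a)$.

One would like a bound polynomial in both $l$ and $n$. This is impossible unless every function in $\#P$ is computable in polynomial time: we prove that computing $\#C^{sum}(a)$ or $\#C^+(a)$ is $\#P$-hard when $n$ varies (Theorem~\ref{hard}).

The method is as follows. By a theorem of Wiest \cite{Wi}, the infimum and supremum of $g^{-1}ag$ can be read from the crossings between a triangulation $gD$ of the punctured plane and its image $agD$. We encode arcs by words on which $a$ acts letter by letter. On pseudo-Anosov pieces the letters are edges of the veering triangulation \cite{Ag,Gu}, and the encoding is a relative of the rectangle hull of Minsky and Taylor \cite{MT}. Crossings then become common factors of words. These words have few factors of each length, and this allows us to count them by dynamic programming.

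The degree of our polynomial depends on $n$. We have not estimated it, nor implemented the algorithm, and we claim no gain in time for writing out all $k$ elements. Unlike that of \cite{FG}, our method does not apply to general Garside groups.

Section~2 recalls what we need about braids and arcs, and Section~3 collects known algorithms for mapping classes. Section~4 solves a counting problem for words. The encoding is introduced in Section~5, the algorithm is given in Section~6, and the two complexity theorems are proved in Section~7.

\section{Braids and arcs}

\subsection{Summit sets}

Write $g\pre h$ if $g^{-1}h$ is positive. This is a lattice order on $B_n$. It is invariant under left multiplication, and under right multiplication by the half twist $\Delta$. The infimum and supremum of $x$ are the largest $r$ and the smallest $s$ with $\Delta^r\pre x\pre\Delta^s$. Put
\[
C^{[r,s]}(a)=\{x\text{ conjugate to }a:\ \Delta^r\pre x\pre\Delta^s\}.
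\]
Cycling and decycling conjugate $a$ into $C^{sum}(a)$ in polynomial time \cite{EM,BKL}. This gives integers $r,s\in[-l,l]$ with $C^{sum}(a)=C^{[r,s]}(a)$. Comparing exponent sums, one also has $C^{\ge m}(a)=C^{[m,s]}(a)$ for $s=m+l+|m|n(n-1)/2$.

Until Section~\ref{variable} we fix $n\ge3$. \emph{Bounded} means bounded in terms of $n$, and \emph{polynomial} means polynomial in $l+|r|+|s|$. A braid is \emph{short} if it has polynomial word length. Finite tables that depend only on $n$ are regarded as part of the algorithm.

\subsection{Graded arcs}

Let $S=\mathbb C\setminus\{1,\dots,n\}$, a hyperbolic sphere with $n+1$ punctures, and let $\Pi$ be the deck group of its universal cover. The lifts of the punctures are the \emph{cusps}. They are cyclically ordered, and an \emph{interval} is a convex set of cusps. A \emph{line} is an ordered pair $(p,q)$ of distinct cusps, drawn as a geodesic. An \emph{arc} is a $\Pi$-orbit of lines. Two lines are \emph{linked} if their four endpoints are distinct and alternate.

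A \emph{grading} of a line or an arc is a continuous choice of the argument of its tangent vector, measured in $\mathbb C$. Gradings are carried along isotopies. The group $B_n$ acts on graded arcs by compactly supported diffeomorphisms, with $\sigma_i$ a counterclockwise half twist. The braid $\Delta^2$ fixes every arc and adds $2\pi$ to its grading.

If two linked graded lines have arguments $\alpha,\alpha'$ at their crossing, their \emph{degree} is $\lfloor(\alpha-\alpha')/\pi\rfloor$. It is invariant under braids, and it is locally constant on crossing pairs of graded geodesics. A \emph{box} is a product $P\times Q$ of disjoint intervals. Graded geodesics form a covering of the space of geodesics, so a grading of one line in a box determines a grading of all of them.

Let $E_j$ be the segment $[j,j+1]$, and let $U_j,V_j$ be the vertical rays going up and down from $j$, with arguments $0,\pi/2,-\pi/2$ respectively. The rays $V_1,V_n$ are isotopic to $U_1,U_n$. Omitting them leaves a graded ideal triangulation $D$, which we regard as a tuple of $3n-3$ arcs. The ungraded tuple $gD$ determines $g$ modulo $\Delta^2$.

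\begin{lemma}\label{degbound}
Fix a graded arc $\kappa$. The degree between a lift of $\kappa$ and a linked lift of an arc of $gD$ is $O(|g|+1)$.
\end{lemma}

\begin{proof}
Each generator changes arguments by a bounded amount, so $gD$ has a smooth representative with arguments $O(|g|+1)$. Two linked lifts are put in minimal position by removing bigons, and this does not affect the surviving crossing.
\end{proof}

\begin{theorem}[\cite{Wi}]\label{wiest}
Draw the graded arcs $xE_j$ in minimal position with the rays $U_i,V_i$, and with as few vertical tangencies as possible. Cut them at these tangencies, and label each part by the integer nearest to its argument divided by $\pi$. Then the least label is $\inf(x)$ and the greatest is $\sup(x)$.
\end{theorem}

The \emph{profile} of two graded arcs consists of the least and greatest degrees of their linked lifts, if there are any. It also states whether the arcs coincide up to orientation and, if so, the difference of their gradings.

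\begin{corollary}\label{profile}
The profiles of the arcs of $gD$ with the arcs of $hD$ determine $\inf(h^{-1}g)$ and $\sup(h^{-1}g)$.
\end{corollary}

\begin{proof}
We may assume $h=1$. Each labelled part either is a whole segment $E_i$ or crosses a vertical ray, and then the degree of the crossing gives its label.
\end{proof}

Long arcs will be given by straight-line programs, that is, by grammars that generate a single word. For such words one can perform free reduction, apply a short braid and compare two words in polynomial time \cite{Sc}. The labels in Theorem~\ref{wiest} are partial sums of local contributions along the reduced word, so their extremes are computed by recursion on the program.

\begin{lemma}\label{recover}
Given programs for a tuple of arcs and an integer $L$, one can in time polynomial in their size and in $L$ either find $g$ such that the tuple is $gD$, or report that no such $g$ has length at most $L$.
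\end{lemma}

\begin{proof}
Suppose such a $g$ exists. The positions of the arcs $gE_j$ at their common endpoints give their gradings up to a common shift. Choose the shift for which $\inf(g)\in\{0,1\}$. Then $g$ is positive, of length $O(L)$. Theorem~\ref{wiest} tests whether $h\sigma_i\pre g$, so we can build $g$ one letter at a time. Run this procedure with the corresponding time limit, and check the result.
\end{proof}

\section{Known algorithms for mapping classes}

This section assembles known results in the form we need. The use of periodic sequences of triangulations to test conjugacy goes back to Mosher \cite{Mo}; see also \cite{Ag,Be}.

\subsection{Standard form}

Let $\cR$ be the canonical reduction system of $a$, possibly empty. The components of $S\setminus\cR$, regarded as punctured spheres, are the \emph{pieces}. The first return map of $a$ to a piece is periodic or pseudo-Anosov.

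The pseudo-Anosov pieces carry flat metrics in which $a$ is affine and preserves the horizontal and vertical foliations. Their punctures and singular points are called \emph{vertices}. No saddle connection is horizontal or vertical. A \emph{veering edge} is a saddle connection that is the diagonal of an immersed rectangle with horizontal and vertical sides and no vertex in its interior. The side lengths of this rectangle are the \emph{width} and \emph{height} of the edge.

We use the following results for a fixed surface.
\begin{enumerate}
\item The canonical reduction system can be computed in polynomial time \cite{BW}, and so can the invariant foliations of a pseudo-Anosov map \cite{MSTY}.
\item The maximal splitting sequence of an invariant foliation is eventually periodic, up to the map and rescaling \cite{Ag}. Its preperiod and period are polynomial in the word length \cite{Be}.
\item The periodic part extends to a bi-infinite sequence, dual to a sequence of triangulations related by flips. We call it the \emph{Agol sequence}. Its edges are exactly the veering edges, and its triangles are inscribed in rectangles without interior vertices \cite{Ag,Gu}.
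\item Conjugate mapping classes are conjugate by an element whose length is linear in theirs \cite{Ta}.
\end{enumerate}
Widths and heights in one period are algebraic numbers of bounded degree and polynomial bit size. Passing to the next period multiplies one by the stretch factor and divides the other by it, and stretch factors are bounded away from $1$. Hence:
\begin{quote}
$(*)$ For polynomial $L$, the veering edges with both sides at most $2^L$, or with both sides at least $2^{-L}$, can be listed in polynomial time. Their sides lie between $2^{-L'}$ and $2^{L'}$, with $L'$ polynomial.
\end{quote}

\begin{definition}
A \emph{model} of $a$ consists of $\cR$, the permutation of $a$, its action on the periodic pieces, an $a$-invariant decomposition of these pieces into ideal polygons, and one triangulation of the Agol sequence on each pseudo-Anosov piece. The corners of triangles that contain a separatrix are indicated.
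\end{definition}

\begin{proposition}\label{standard}
There is a finite set of models such that every braid can be conjugated, in polynomial time, to a braid with a model in this set.
\end{proposition}

\begin{proof}
Cycling and decycling preserve the roundness of reduction curves \cite{BGN}, so some element of $C^{sum}(a)$ has a round canonical reduction system. By (4), the Dehn twist about any curve of $\cR$ is then a braid of length $O(l)$. Its action on $D$ is computable in polynomial time \cite{SSS}, and Lemma~\ref{recover} gives a word for it.

Cycling conjugates this twist to a positive braid. In that braid the enclosed strands cross each other and no other strand. They are therefore consecutive, and the curve has become round. Repeat this inside the curve, and outside it after collapsing its interior, until $\cR$ is round.

The return maps are now obtained by deleting strands. A periodic one is conjugated by cycling and decycling to one of finitely many maps, for each of which we fix an invariant decomposition. For a pseudo-Anosov one we reach the Agol sequence in polynomially many flips, by (1) and (2). Transport these structures by $a$ along each orbit of pieces. Each of them is the image of one of finitely many structures under a short braid, and we conjugate by these braids.
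\end{proof}

From now on $a$ has a model in this finite set. We say that $a$ is in \emph{standard form}.

\subsection{Conjugators and the centralizer}

A \emph{multitwist} is a product of powers of $\Delta^2$ and of the twists along $\cR$. A pure braid that preserves $\cR$ preserves each of its curves and each piece.

\begin{lemma}\label{twists}
\begin{enumerate}
\item Two pure braids that preserve $\cR$ and commute on every piece commute.
\item If $t$ is a multitwist, then $at$ is conjugate to $a$ by a multitwist if and only if $(at)^{n!}=a^{n!}$. If $t$ is short, a short conjugator can be computed.
\end{enumerate}
\end{lemma}

\begin{proof}
The commutator in (1) is a multitwist with zero linking numbers, so it is trivial. In (2), the multitwists form a permutation module for $a$. Both conditions say that the exponents of $t$ sum to zero over each orbit, and partial sums give the conjugator.
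\end{proof}

Choose one piece $Y_j$ in each orbit of pseudo-Anosov pieces. The pure mapping classes of $Y_j$ that preserve both foliations projectively act by shifts on its Agol sequence. They form an infinite cyclic group, because pure mapping class groups of punctured spheres are torsion free. Let $\lambda_j>1$ be the factor by which a generator multiplies widths. We write $Z(a)$ for the centralizer of $a$.

\begin{proposition}\label{conj}
In polynomial time one can:
\begin{enumerate}
\item compute $\lambda_j$ and a pure braid $f_j\in Z(a)$ that induces this generator on $Y_j$ and acts trivially on the pieces outside the orbit of $Y_j$;
\item given a short braid $x$ and a permutation, find a braid $g$ with this permutation and with $g^{-1}ag=x$, or decide that there is none.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The generator is one of the combinatorial isomorphisms between triangulations in one period of $a^{n!}$. It commutes with the return map, so it extends over the orbit to a map commuting with $a$ on the pieces. A pure braid inducing this map commutes with $a^{n!}$ by Lemma~\ref{twists}(1). Lemma~\ref{twists}(2) corrects it to an element of $Z(a)$.

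(2) Put $x$ in standard form as well. We first seek a map from the pieces of $x$ to those of $a$ that intertwines the two actions and induces the given permutation. On periodic pieces its existence, and a choice of it, depend only on the two models and the permutation. On an orbit of pseudo-Anosov pieces it is determined by one piece, where it matches the Agol sequences. Up to a power of $a^{n!}$ there are polynomially many candidates, and we test them all.

If the map exists, we obtain a short braid $z$ with $zxz^{-1}=at$ for a multitwist $t$. Two choices of $z$ differ by a pure braid, which commutes with $a^{n!}$ by Lemma~\ref{twists}(1). So $g$ exists exactly when $(at)^{n!}=a^{n!}$, and Lemma~\ref{twists}(2) provides it.
\end{proof}

\section{Sparse words}\label{words}

We now count words according to the positions of their common factors. The tool is repeated recoding by Rauzy graphs, familiar from the study of sequences of linear complexity \cite{Cs,Fe}.

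\begin{definition}
For a factor $u$ of a word $w$, let $d(u)$ be the number of letters $\beta$ such that $u\beta$ is a factor of $w$. The word is \emph{$c$-sparse} if $\sum_{u\in U}(d(u)-1)\le c$ for every set $U$ of nonempty factors, none of which is a suffix of another.
\end{definition}

Fix integers $m,c$ and a finite group $H$ with a homomorphism to $\{\pm1\}$. Let $L$ be an integer and $\cM$ a finite monoid. A \emph{problem} consists of:
\begin{itemize}
\item a directed graph on which $H$ acts, the elements of sign $-1$ reversing directions;
\item an $H$-invariant set $I\subset H\times\{1,\dots,m\}$ and, equivariantly for each $i\in I$, a set $\Sigma_i$ of edges, a source and a sink, these vertices being all distinct and of degree one;
\item integer weights $\omega_i:\Sigma_i\to[-2L,2L]$ and a map $\mu$ from the edges to $\cM$, which need not be equivariant.
\end{itemize}
A \emph{solution} is a family of paths $(w_i)_{i\in I}$ with $hw_i=w_{hi}$ for $h\in H$, where $w_i$ goes from its source to its sink and uses exactly the edges of $\Sigma_i$. The \emph{level} of a position in $w_i$ is the total $\omega_i$-weight of the preceding edges. A solution is \emph{tame} if all levels lie in $[-L,L]$ and $w_i$ is $c$-sparse for $i\in I\cap(\{1\}\times\{1,\dots,m\})$.

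\begin{definition}
The \emph{record} of a solution lists the following, with a blank when there is no occurrence.
\begin{enumerate}
\item The products $\mu(w_i)$.
\item For each $i$ and each edge, the least and greatest level at which the edge occurs in $w_i$.
\item For all $i,j$ and all edges $\alpha\ne\alpha'$, $\beta\ne\beta'$, the least and greatest difference of levels over all pairs of occurrences of $\alpha u\beta$ in $w_i$ and $\alpha'u\beta'$ in $w_j$. Here $u$ ranges over all paths, including single vertices, and levels are taken at the start of $u$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{dp}
Fix also a bound on the size of the graph. Given a problem, one can construct in time polynomial in $L$ and $\#\cM$ a directed graph $\mathcal G$, with a root and a vertex $[\rho]$ for each record $\rho$ with entries in $[-2L,2L]$, having the following property. The paths from the root to $[\rho]$ correspond injectively to solutions with record $\rho$, and every tame solution arises from such a path. Straight-line programs for the solution can be computed from the path in polynomial time.
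\end{proposition}

\begin{proof}
Put $c_0=m\#H$ and $c_1=c_0(2c+2)$. Let $B\ge3c_1+4c_0$ be a constant that bounds the number of edges. We first recode a tame solution as a shorter tame solution of another problem with at most $B$ edges.

For $\nu\ge1$, consider the words $w_i$ of length greater than $\nu$. Let $\Gamma_\nu$ be the graph whose vertices and edges are their factors of lengths $\nu$ and $\nu+1$, and let $v_\nu,e_\nu$ count them. By sparseness each $w_i$ has at most $B+c\nu$ factors of length $\nu$. Moreover $e_\nu-v_{\nu+1}$ is at most the number of words of length $\nu+1$. Hence
\[
\sum_{\nu=B}^{2B-1}(e_\nu-v_\nu)\le v_{2B}+c_0\le c_1B .
\]
Take the least $\nu\in[B,2B)$ with $e_\nu-v_\nu\le c_1$.

Each word of length greater than $\nu$ is a path in $\Gamma_\nu$ between its own source and sink, of degree one. Suppress all vertices with one incoming and one outgoing edge. The sum of $\deg-2$ over the vertices is at most $2c_1$, and at most $2c_0$ vertices have degree one. So at most $2c_1+4c_0$ vertices and $3c_1+4c_0\le B$ edges remain. The group $H$ acts on the new graph.

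A new edge spells an old word. Give it the weights and the monoid value of this word with its last $\nu$ letters removed. Then the new levels are old levels. A factor of a new path has as many right extensions as the old word it spells, and one such factor is a suffix of another exactly when the same holds for the old words. So the new paths are a tame solution of a new problem, and they are strictly shorter.

Call the \emph{scheme} of this step the number $\nu$, the words $w_i$ of length at most $\nu$, and the set of factors of length $\nu+1$ of each remaining $w_i$. There are boundedly many schemes. The old problem and the scheme determine the new problem. Conversely, any solution of the new problem expands to a solution of the old one with exactly the same short words and factor sets. It therefore has the same scheme, including the minimal choice of $\nu$.

The old record is determined by the old problem, the scheme and the new record. This is clear for (1). An occurrence of a factor of length at most $\nu+1$ lies in one of the short words or in the word spelled by one new edge. Its extreme levels are thus given by the new entries (2). This yields the old entries (2), and the contributions to (3) with $|u|<\nu$.

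If $|u|\ge\nu$, the first vertex of $u$ in $\Gamma_\nu$ has two incoming edges and the last has two outgoing edges, so neither is suppressed. These pairs of occurrences correspond exactly to the pairs in the new entries (3), with the same levels. The four new edges determine the four old ones.

Now take as vertices of $\mathcal G$ all pairs formed by a problem with at most $B$ edges and a record with entries in $[-2L,2L]$. There are polynomially many. For each scheme, draw an arrow from the new pair to the old pair it determines. The root is the empty problem, and $[\rho]$ is the given problem with the record $\rho$. Expanding along a path gives a solution and programs for it. The solution determines the successive schemes, hence the path. Every tame solution arises, since its recoding terminates.
\end{proof}

\section{Codes of arcs}

\subsection{Stations, gates and letters}

The lifts of the pieces to the universal cover are the \emph{chambers}. The cusps and the lifts of the curves of $\cR$ are the \emph{nodes}. Chambers and nodes form a tree under incidence, so each cusp $q$ is reached from a chamber $X$ through one node $q_X$ of $X$.

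A pseudo-Anosov chamber is a simply connected flat surface, which we complete by adding its nodes as vertices. Its vertical leaves form a real tree $\Tv$, and its horizontal leaves form a real tree $\Th$. Distinct vertices have distinct images in each tree.

The separatrices at a vertex $v$ cut the chamber into \emph{quadrants}. The vertical separatrices alone cut it into \emph{vertical sectors}, which correspond to the components of $\Tv\setminus\{v\}$. \emph{Horizontal sectors} are defined likewise. A sector consists of two quadrants, and there are at least three sectors of each kind.

We define three types of \emph{stations}. Each station partitions the cusps into intervals, called its \emph{cells}.
\begin{enumerate}
\item A singular point of a pseudo-Anosov chamber $X$ has one cell $\{q:q_X\in R\}$ for each quadrant $R$.
\item An edge or a polygon of a periodic chamber $X$ has one cell for each corner, where $q_X$ is that corner, and one for each side, where $q_X$ lies strictly beyond that side. An edge has two corners and two sides.
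\item A node $v$ has cells in each incident chamber $X$. If $X$ is pseudo-Anosov they are given by the quadrants at $v$. If $X$ is periodic, there is one for each edge or polygon incident to $v$, formed by the $q$ for which the geodesic from $v$ to $q_X$ starts in it. If $v$ is a cusp, then $\{v\}$ is one more cell, adjacent to no other.
\end{enumerate}
The two cells in a vertical sector together form a \emph{direction}. Every other cell is a direction by itself.

A line $(p,q)$ passes through the chambers $X$ with $p_X\ne q_X$. Its \emph{route} is an ordered set of stations. In each such chamber it consists of $p_X$, $q_X$ and the following stations between them: in a periodic chamber, the open edges and polygons met by the geodesic; in a pseudo-Anosov chamber, the infinitely many vertices on the segment $[p_X,q_X]$ of $\Tv$.

At each station $v$ of the route, $p$ and $q$ lie in different directions. Let $P\ni p$ and $Q\ni q$ be their cells, called \emph{backward} and \emph{forward}. The station is \emph{marked} if $P$ and $Q$ are not adjacent. In that case $(v,P,Q)$ is a \emph{gate} of the line. Two facts follow from the definitions.
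\begin{itemize}
\item[(G1)] Only a vertex interior to the passage through a pseudo-Anosov chamber can be unmarked. It is marked exactly when it also lies on $[p_X,q_X]$ in $\Th$. If it is unmarked, $P$ and $Q$ are the unique adjacent quadrants in their two directions.
\item[(G2)] The lines having a given gate $(v,P,Q)$ are those of the box $P\times Q$.
\end{itemize}

\begin{lemma}\label{kappa}
One can assign $\Pi$-equivariantly to each gate $t$ a graded line $\kappa(t)$, linked with every line through $t$, whose arc belongs to a finite set depending only on $n$. Every line has finitely many gates, and the lifts of a fixed arc have boundedly many.
\end{lemma}

\begin{proof}
We first choose equivariantly a cusp in each cell, depending only on the model. It suffices to choose a node in each quadrant $R$ at a vertex $v$, the other cases being clear. A corner of a triangle of the model contains at most one separatrix, so $R$ contains an edge $(v,v')$ of the model. If $v'$ is a node we are done.

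Otherwise $R$ contains every quadrant at $v'$ that is neither equal nor adjacent to the one containing $v$. Take three consecutive such quadrants. From the outer two, follow edge paths that leave each vertex through a quadrant neither equal nor adjacent to the one they entered by. These paths stay in their initial quadrants. Either one of them reaches a node, or they bound a part of $R$ that contains the middle quadrant, and hence a node. The paths and this region are determined by the model.

For a cell $P$ other than the cell $\{v\}$ of a cusp $v$, let $\kappa(P)$ join the chosen cusps of the two adjacent cells, and grade these lines equivariantly. For $t=(v,P,Q)$ put $\kappa(t)=\kappa(P)$, or $\kappa(Q)$ if $P=\{v\}$. This line separates $P$ from $Q$.

There are boundedly many orbits of cells, and $\Pi$ acts freely on lines, so each line $\kappa(t)$ serves boundedly many stations. The number of gates of a line is therefore at most a constant times its number of crossings with a fixed finite set of arcs.
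\end{proof}

A \emph{letter} $\eps$ is a pair of consecutive gates of some line. Its \emph{span} is the part of the route between these gates, ends included. By (G1), the letter determines its span and the two cells at each station of the span. Let $P(\eps)$ and $Q(\eps)$ be the intersections of these backward and forward cells. The lines having the letter $\eps$ form the box $P(\eps)\times Q(\eps)$. In a pseudo-Anosov chamber the ends of a letter are joined by a veering edge, since no vertex lies between them in both trees.

\begin{definition}
The \emph{code} of an arc is the word formed by the $\Pi$-orbits of the successive letters of a lift. The \emph{level} of a graded line at a gate $t$ is its degree with $\kappa(t)$. The \emph{weight} of a letter is the level at its second gate minus the level at its first.
\end{definition}

We also call these orbits letters. The weight is well defined because the lines having a letter form a box. The group $\Pi$ acts freely on gates, so the code determines the arc. Reversing an arc reverses its code and each of its letters. No letter is its own reverse, since $\Pi$ is torsion free.

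The purpose of the construction is the following property. Lifts of $a$ preserve stations, cells and routes. Hence \emph{$a$ permutes the letters, and it acts on codes letter by letter.}

\subsection{Comparing two lines}

Let $\gamma=(p,q)$ and $\gamma'=(p',q')$. A station common to their routes is a \emph{$p$-split} if $p$ and $p'$ lie in different cells, and a \emph{$q$-split} if $q$ and $q'$ do. A common station that is not a split is marked for both lines, with the same gate, or for neither.

\begin{lemma}\label{splits}
Suppose that $\gamma,\gamma'$ have a common gate or are linked. In the second case, reverse $\gamma'$ if necessary. Then their common stations form a nonempty closed interval $J$ of both routes, traversed in the same order, and:
\begin{enumerate}
\item The first station of $J$ is a $p$-split unless $p=p'$. The last is a $q$-split unless $q=q'$.
\item At each station of $J$, the cusps $p,q'$ lie in different cells, and so do $p',q$.
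\item At an interior station of $J$ the lines have the same two directions. If it is a split, it is marked for at least one of them. In particular there are finitely many splits.
\end{enumerate}
\end{lemma}

\begin{proof}
The common chambers form a nonempty path in the tree of chambers. In a pseudo-Anosov chamber, two segments of $\Tv$ that meet do so in a segment whose ends are vertices. In a periodic chamber, two geodesics that meet the same two stations meet the same stations in between. So $J$ is a closed interval.

It is nonempty for linked lines. Either they cross a common node, or they are linked inside a single chamber. In that chamber their geodesics meet, or their segments in $\Tv$ meet because no vertical leaf separates them.

If $p\ne p'$ lie in the same cell at $v$, both routes reach $v$ from the same chamber and direction, so they have an earlier common station. This proves (1).

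If $v$ is followed by another station of $J$, then $q,q'$ lie in one direction at $v$, which contains neither $p$ nor $p'$. The symmetric statement holds if $v$ is preceded by one. This gives (3), by (G1), and it gives (2) when $J$ has more than one element. If $J$ is a single station the lines are linked, and (2) is (1) applied to the reverse of $\gamma'$.
\end{proof}

\begin{proposition}\label{sparse}
For every braid $g$, the codes of the arcs of $gD$ use boundedly many distinct letters, and they are $c$-sparse for a bounded $c$.
\end{proposition}

\begin{proof}
Consider the lifts of the arcs of $gD$, with both orientations. They are pairwise unlinked.

There are boundedly many orbits of gates at stations other than nodes. The cells on one side of a node are indexed by $\mathbb Z$ and shifted by its stabilizer. So the orbits of gates at a node fall into boundedly many families, each indexed by an integer that we call the \emph{twist}. If two gates of a family have twists differing by more than a constant, then among their translates are two gates whose four cells alternate. Thus $gD$ uses boundedly many orbits of gates.

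Let $A(t)$ be the finite set of lifts through a gate $t$. Unlinked lines in a box are linearly ordered, and those in a smaller box form an interval of this order. Two neighbours in $A(t)$ are sides of one triangle of $gD$, since a lift separating them would belong to $A(t)$. A \emph{break} is a gate $t$ with two neighbours $\gamma,\gamma'\in A(t)$ whose letters after $t$ differ.

We claim that there are boundedly many orbits of breaks. Let $v$ be the first split after $t$. It lies in the span of both letters. If $v$ is the last common station, then $t$ is the last gate of $\gamma$ before $v$. In this case the break is determined by the pair of sides, and there are boundedly many orbits of such pairs.

Otherwise $v$ carries a gate $t'$ of one line, say $\gamma$, which is not a gate of $\gamma'$. Both lines lie in the box formed by the two directions at $v$, and they are neighbours there. So $\gamma$ is an end of $A(t')$. The gate $t'$, this end and the side on which $\gamma'$ lies determine the break. This proves the claim, and with it the bound on the number of letters.

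Finally, lift a factor $u$ of a code, and let $t$ be its last gate. The lifts containing $u$ form an interval of $A(t)$, so among them there are at least $d(u)-1$ breaks at $t$. If two factors give the same orbit of breaks, one is a suffix of the other. Sparseness follows.
\end{proof}

\subsection{Recognizing codes}

Let $\mathcal A_L$ be the set of letters whose gates at nodes have twists in $[-L,L]$ and whose veering edge, if there is one, has both sides at most $2^L$. By $(*)$, it has polynomial size when $L$ is polynomial.

\begin{lemma}\label{range}
If $g$ is short, there is a polynomial $L$ such that the codes of $gD$ have their letters in $\mathcal A_L$ and their levels in $[-L/2,L/2]$.
\end{lemma}

\begin{proof}
The levels are bounded by Lemmas~\ref{degbound} and~\ref{kappa}. At a gate $(v,P,Q)$ of a node, the same lemmas bound the degrees with both $\kappa(P)$ and $\kappa(Q)$. A simple closed curve has turning number $\pm1$, so shifting $Q$ by $j$ periods changes the difference of these degrees by $\pm2j+O(1)$. This bounds the twist.

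In a pseudo-Anosov chamber, $p_X$ and $q_X$ are joined by a path of $2^{O(|g|+1)}$ edges of the model. This bounds their distances in $\Tv$ and $\Th$, and hence the sides of the letters.
\end{proof}

A \emph{chain} is a sequence of letters in which each begins with the gate that ends the previous one. It is \emph{realizable} if some line has all its letters, that is, if $\bigcap P(\eps)$ and $\bigcap Q(\eps)$ are nonempty. The codes are exactly the realizable chains whose first gate leaves a cusp and whose last gate arrives at a cusp. Along any chain, the forward directions decrease under inclusion.

\begin{proposition}\label{forbidden}
For polynomial $L$, the minimal unrealizable chains over $\mathcal A_L$ have polynomial total length and can be listed in polynomial time.
\end{proposition}

\begin{proof}
Let $\eps_1\cdots\eps_m$ be such a chain, with gates at the stations $v_0,\dots,v_m$. Reversing it if necessary, assume $\bigcap Q(\eps_i)=\emptyset$. Choose a line $(p',q')$ that realizes $\eps_1\cdots\eps_{m-1}$, and a cusp $q\in\bigcap_{i\ge2}Q(\eps_i)$.

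Some stations in the span of $\eps_1$ have a forward cell that misses $q$. They are splits of $(p',q')$ and $(p',q)$, so there is a last one, $o$. Its forward direction contains $q$. Thus $o$ is a vertex of a pseudo-Anosov chamber $X$, and $q_X,q'_X$ lie on opposite sides of the horizontal separatrix $\varrho$ in this direction.

At each station $z$ after $o$, up to $v_{m-1}$, the forward cell contains both $q$ and $q'$. It is therefore a quadrant of $X$ that meets $\varrho$. The horizontal sector at $z$ containing $\varrho$ consists of this quadrant and a quadrant of the backward direction. In particular it contains $o$ and $q'_X$. We draw three conclusions, for $1\le i\le m-1$.

\emph{The pair $(o,v_i)$ is a veering edge.} Otherwise some vertex $z$ lies between them in both trees. Then $z$ is a station, and $v_i$ lies in the other quadrant of its forward direction. Since there are at least three sectors, the horizontal sector containing that quadrant contains neither $p'_X$ nor $q'_X$. So $v_i$ is not on $[p'_X,q'_X]$ in $\Th$, contrary to (G1).

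\emph{All the $v_i$ lie in one quadrant at $o$.} Otherwise $o$ lies between two of them in $\Th$. Each of these two would then lie towards $q'_X$ from the other, which is impossible on the segment $[p'_X,q'_X]$.

\emph{The edges $(o,v_i)$ are consecutive when the veering edges in that quadrant are ordered by width.} An edge $(o,z)$ of width between those of $(o,v_i)$ and $(o,v_{i+1})$ has smaller height than $(o,v_i)$. Then $z$ is a station interior to the span of $\eps_{i+1}$, and it separates $v_i$ from $o$ and $q'_X$ in $\Th$. So $z$ is marked, a contradiction.

The ray $\varrho$ determines the gates at the $v_i$. For $2\le i\le m-2$, the edge $(o,v_i)$ is wider than the edge of $\eps_i$ and higher than that of $\eps_{i+1}$. By $(*)$, these edges of distinct widths belong to a polynomial list. So $m$ is polynomial, and the chain is determined by at most four letters and two edges of that list. This gives polynomially many candidates.

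It remains to test realizability of a candidate; the same test identifies the letters themselves. In periodic chambers and at changes of chamber the condition is local. In a pseudo-Anosov chamber, only two interior stations of a span matter: the nearest vertices above and below the rectangle of the edge. They are the other corners of the quadrilateral in which the edge is flipped in the Agol sequence.

Scan these stations and the gates in order. The cusps still allowed for $q$ are those of the forward direction that lie between two horizontal rays, either of which may be absent. Each update compares the vertical coordinates of a ray and a vertex, which are explicit algebraic numbers. A reverse scan treats $p$.
\end{proof}

Each new edge of the Agol sequence is a concatenation of two earlier edges. This gives straight-line programs for the letters. From them we compute in polynomial time the weights, which are sums of local turning contributions, and the action of $a$ on $\mathcal A_L$. A program for a code likewise gives a program for its arc.

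\subsection{Records determine profiles}

We enclose each code between a starting symbol and an ending symbol of its own, both of weight zero, and regard it as a path in a graph with one central vertex. Records are then defined as in Section~\ref{words}, with levels measured from the first gate.

\begin{proposition}\label{determine}
Suppose that a family of words contains the codes of two graded arcs and their reverses. Then the record, the first and last letters and the levels at the first gates determine the profile of the arcs. They also determine the order of lifts of these arcs around a common endpoint.
\end{proposition}

\begin{proof}
Let $\gamma,\gamma'$ be linked lifts, oriented as in Lemma~\ref{splits}. Let $v'$ be the first $q$-split, and let $v$ be the last $p$-split at or before $v'$. Strictly between $v$ and $v'$ the two lines have the same gates. There are two cases.

\emph{There is no such gate.} Then $\gamma$ and $\gamma'$ have letters $\eps$ and $\eps'$ whose spans contain $v$ and $v'$. By the two splits and Lemma~\ref{splits}(2), the intervals $P(\eps),Q(\eps),P(\eps'),Q(\eps')$ are pairwise disjoint. So every line with the letter $\eps$ is linked with every line with the letter $\eps'$. Their degree is the difference of their levels plus a constant that depends only on the pair $(\eps,\eps')$.

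Any occurrences of these two letters in the codes can be lifted to this position. Hence the extreme degrees over all such positions are determined by the entries (2) of the record.

\emph{There is such a gate.} Then the codes contain factors $\alpha u\beta$ and $\alpha'u\beta'$, where $u$ runs through the common gates. The spans of $\alpha,\alpha'$ contain $v$ and those of $\beta,\beta'$ contain $v'$. Therefore
\[
P(\alpha)\cap P(\alpha')=\emptyset,\qquad Q(\beta)\cap Q(\beta')=\emptyset .
\]
Conversely, take any pair of occurrences with these four letters and any common middle, and lift them so that they share the middle. The order of $p,p'$ is fixed by $\alpha,\alpha'$, and the order of $q,q'$ by $\beta,\beta'$. So the lifts are linked, with the same sign.

They lie in the box of their first common gate. Their degree is thus the difference of their levels there plus a constant that depends only on the four letters. The extremes are determined by the entries (3).

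Finally consider the entry (3) in which $\alpha,\alpha'$ are the starting symbols. It tells whether the codes are equal, and if not it gives the first letters $\beta,\beta'$ where they differ. Lifts from a common cusp with different first gates are ordered by their forward cells. If the first gates agree, there is no $p$-split, and the first $q$-split lies in the spans of $\beta$ and $\beta'$. So these letters give the order.
\end{proof}

\section{Algorithm for summit sets}

\subsection{Normalized conjugators}

We need one braid in each coset $Z(a)g$, chosen in a way that the record can detect. Let $Z_1$ be the group of pure braids in $Z(a)$ that act trivially on all pseudo-Anosov pieces. It contains $\Delta^2$. The next lemma uses closure under greatest common divisors, as in \cite{FG}.

\begin{lemma}\label{transversal}
There are a set $\mathcal T$ of representatives of the cosets $Z_1g$ and a finite set $K_1\subset B_n$, both depending only on the model, such that membership of $g$ in $\mathcal T$ is determined by $\{h\in K_1:g\pre h\}$. The representative of a short braid is short.
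\end{lemma}

\begin{proof}
Fix one braid $b$ for each model. The braid $b^{-1}a$ is pure and acts trivially on the periodic pieces. By Lemma~\ref{twists}(1), it commutes with every pure braid that preserves $\cR$ and acts trivially on the pseudo-Anosov pieces.

Let $\Theta$ consist of $b$, the twists along $\cR$, and finitely many Dehn twists that generate the pure mapping class groups of the pseudo-Anosov pieces. These groups have trivial centre. So $Z_1$ is the group of pure braids commuting with $\Theta$, and it depends only on the model.

Choose $e$ so large that
\[
K=\{h:\ h\Delta^{-e}\pre yh\pre h\Delta^{e}\text{ for all }y\in\Theta\}
\]
contains $1$. The set $K$ is a sublattice, invariant under left multiplication by $Z_1$. It has finitely many $Z_1$-orbits, because the tuple $h^{-1}\Theta h$ takes finitely many values on it. Let $K_0$ be a set of orbit representatives.

For $g\in B_n$, let $g^*$ be the least element of $K$ with $g\pre g^*$. Then $(zg)^*=zg^*$ for $z\in Z_1$, so $\mathcal T=\{g:g^*\in K_0\}$ is a set of coset representatives. Since $g\pre g^*\pre\Delta^{2|g|}$, the representative of $g$, which lies in $K_0(g^*)^{-1}g$, has length $O(|g|+1)$.

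Suppose that $g\pre h\in K_0$ and $g^*\ne h$. Then $g^*\pre h\sigma_i^{-1}$ for some $i$, and also $h\Delta^{-2}\pre h\sigma_i^{-1}$. So $g^*\vee h\Delta^{-2}$ is an element of $K\cap[h\Delta^{-2},h]$ that is above $g$ and different from $h$. Conversely, such an element shows that $g^*\ne h$. We can therefore take $K_1=\bigcup_{h\in K_0}K\cap[h\Delta^{-2},h]$.
\end{proof}

By Proposition~\ref{conj}(2) with $x=a$, we can compute the image of $Z(a)$ in the symmetric group. Fix representatives of its right cosets. Let $W_j(g)$ be the largest width of a veering edge of $Y_j$ that occurs in the codes of $gD$. There is such an edge, since $gD$ is a triangulation.

\begin{definition}
A braid $g$ is \emph{normalized} if its permutation is one of the chosen representatives, $1\le W_j(g)<\lambda_j$ for all $j$, and $g\in\mathcal T$.
\end{definition}

\begin{proposition}\label{normal}
Every conjugate of $a$ equals $g^{-1}ag$ for exactly one normalized $g$. For conjugates in $C^{[r,s]}(a)$, this $g$ has length at most a fixed polynomial $L_0$.
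\end{proposition}

\begin{proof}
Inside $Z(a)g$, the first condition selects one coset of the pure centralizer. An element of the pure centralizer multiplies each $W_j$ by a power of $\lambda_j$. All tuples of powers occur, by Proposition~\ref{conj}(1), and the elements with trivial tuple form $Z_1$. So the second condition selects one coset of $Z_1$, and the third selects one braid.

For the length, start with the short conjugator of Proposition~\ref{conj}(2). By Lemma~\ref{range} and $(*)$, the numbers $|\log W_j|$ are polynomial. So polynomial powers of the $f_j$ achieve the second condition. Then apply Lemma~\ref{transversal}.
\end{proof}

\subsection{Computation of $C^{[r,s]}(a)$}

Choose a polynomial $L$ for which Lemma~\ref{range} applies to $g$ and $ag$ whenever $|g|\le L_0$, and to the braids of $K_1$. The codes of $hD$, for $h\in K_1$, have bounded length by Lemma~\ref{kappa}. We find them by trying all chains of that length over $\mathcal A_L$, and call them the \emph{reference words}.

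Let $F$ consist of the chains of Proposition~\ref{forbidden} and of the two-letter words that are not chains. Call a word \emph{special} if it is a factor of a reference word or of a word of $F$. Identify two non-special words when they have the same first and last letters, the same longest special prefix, the same longest special suffix, and either both or neither contain a word of $F$. This is a congruence, and its quotient $\cM$ has polynomial size. The image in $\cM$ of a word over $\mathcal A_L$ tells whether it is a code, and whether it is a given reference word.

A \emph{support} assigns to each arc of $D$ a subset of $\mathcal A_L$, within the size bound of Proposition~\ref{sparse}, in such a way that the largest width in each $Y_j$ lies in $[1,\lambda_j)$. There are polynomially many supports.

Each support defines a problem as in Section~\ref{words}. Its loops are the letters of the support, their images under $a$, the letters of the reference words, and the reverses of all these. Extend the action of $a$ on the letters of the support to a permutation $\theta$ of the loops that commutes with reversal. This is possible because reversal acts freely. Let $H$ be the product of the cyclic groups generated by $\theta$ and by reversal. It has bounded order.

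The words indexed by $\{1\}\times\{1,\dots,m\}$ are $3n-3$ \emph{unknown words}, with the letter sets given by the support, and one word for each reference word. We use the true weights for these words, for the $\theta$-images of the unknown words and for all their reverses. The other $H$-translates get weight zero. If the unknown words are the codes of $gD$, their $\theta$-images are the codes of $agD$.

\bigskip
\noindent{\bf Algorithm 1} (for counting and indexing $C^{[r,s]}(a)$).
\begin{enumerate}
\item Put $a$ in standard form. Compute the $\lambda_j$, the permutations of $Z(a)$, the letters with their weights, the reference words and $\cM$.
\item For each support, construct the graph $\mathcal G$ of Proposition~\ref{dp}.
\item Consider each record $\rho$ such that $[\rho]$ is reachable from the root, and whose monoid values say that the unknown words are codes and the reference words are correct.
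\begin{enumerate}
\item[3a.] Expand a shortest path to $[\rho]$, and apply Lemma~\ref{recover}, with the bound $L_0$, to the unknown words.
\item[3b.] \emph{Accept} $\rho$ if this gives a braid $g$ such that $g^{-1}ag\in C^{[r,s]}(a)$ and some $\Delta^{2j}g$ is normalized.
\end{enumerate}
\item Delete all vertices that lie on no path from a root to an accepted record. Join the accepted records to a new terminal vertex, and return the resulting graph.
\end{enumerate}

\begin{proposition}\label{correct}
The graph returned by Algorithm~1 is acyclic, and its maximal paths are in bijection with $C^{[r,s]}(a)$.
\end{proposition}

\begin{proof}
Call a solution \emph{good} if its reference words are correct and its unknown words are the codes of $gD$, for a normalized $g$ with $g^{-1}ag\in C^{[r,s]}(a)$. By Proposition~\ref{normal}, and since $\Delta^2\in Z_1$, the good solutions of all supports are in bijection with $C^{[r,s]}(a)$. They are tame by Proposition~\ref{sparse} and Lemma~\ref{range}.

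We claim that a solution with the same support and record as a good solution $gD$ is good. Its unknown words are the codes of a tuple of arcs $D'$, with the same endpoints as $gD$. Grade each arc of $D'$ so that it has the same level at its first gate as the corresponding arc of $gD$.

By Proposition~\ref{determine}, the arcs of $D'$ are simple, distinct and disjoint, and they have the same cyclic orders at the punctures as those of $gD$. So some pure braid $f$ takes $gD$ to $D'$. For two consecutive lifts at a cusp, the relative grading is determined by their gates and levels at that cusp, and these agree in the two tuples. Since $D$ is connected, the gradings of $fgD$ and $D'$ differ by a common multiple of $2\pi$. Multiplying $f$ by a power of $\Delta^2$, we get $D'=g'D$ as graded tuples, where $g'=fg$.

The first gate of an arc and its level there determine those of its image under $a$. Apply Proposition~\ref{determine} and Corollary~\ref{profile} to the pairs $(agD,gD)$ and $(gD,hD)$, for $h\in K_1$. They show that $g'^{-1}ag'$ has the same infimum and supremum as $g^{-1}ag$, and that $g'\pre h$ exactly when $g\pre h$. The braids $g$ and $g'$ also have the same permutation and the same support. So $g'$ is normalized, which proves the claim.

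By the claim, Step~3 accepts exactly the records of good solutions, and all solutions with an accepted record are good. By Proposition~\ref{dp}, the paths from a root to the terminal vertex are in bijection with the good solutions. There are finitely many of these, so the graph has no cycle.
\end{proof}

\section{Complexity}

\subsection{A fixed number of strands}

\begin{theorem}\label{main}
For each $n$ there is a deterministic algorithm with the following properties. Given a word $a\in B_n$ of length $l$ and integers $r,s$, it computes $k=\#C^{[r,s]}(a)$ and fixes an enumeration $x_1,\dots,x_k$ of this set. Given $i\le k$ in binary, it computes $x_i$ and a braid conjugating $a$ to $x_i$. Both tasks take time polynomial in $l+|r|+|s|$.
\end{theorem}

\begin{proof}
The case $n=2$ is trivial. For $n\ge3$, Step~1 of Algorithm~1 takes polynomial time by Propositions~\ref{standard}, \ref{conj} and~\ref{forbidden}. Step~2 applies Proposition~\ref{dp} polynomially many times, with $H$, $m$, $c$ and the number of edges bounded.

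In Step~3 there are polynomially many records, and a shortest path has polynomial length. The tests in 3b use normal forms of short braids, and by Proposition~\ref{normal} only polynomially many $j$ need to be tried. Step~4 is a graph search.

In the resulting acyclic graph, compute for each vertex the number of paths to the terminal vertex. These integers have polynomially many digits. They give $k$, and they locate the $i$-th path in lexicographic order. Expanding this path and applying Lemma~\ref{recover} gives the conjugator, which we compose with that of Proposition~\ref{standard}.
\end{proof}

\begin{corollary}
For fixed $n$, the size and the $i$-th element of $C^{sum}(a)$ and of $C^+(a)$ can be computed in time polynomial in $l$. These sets can be sampled exactly uniformly in expected polynomial time, and listed with polynomial delay in polynomial space. The same holds for $C^{\ge m}(a)$, with bounds polynomial in $l+|m|$.
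\end{corollary}

\subsection{A variable number of strands}\label{variable}

\begin{theorem}\label{hard}
Computing $\#C^+(a)$ from $n$ and a positive word $a\in B_n$ is $\#P$-hard under polynomial-time Turing reductions. So is computing $\#C^{sum}(a)$.
\end{theorem}

\begin{proof}
A prefix of $\Delta$ is called \emph{simple}. Dittmer and Pak \cite{DP} proved that computing the size of a principal ideal in the weak Bruhat order is $\#P$-complete. In braid terms, this is the number $e(c)$ of positive prefixes of a simple braid $c$.

Adding strands, assume that $c$ uses only $\sigma_3,\dots,\sigma_{n-3}$. Write $\bar w$ for the reverse of a word $w$. For even $M\ge4$ consider the pure braid
\[
a_M=\sigma_1^M\,c\,b\,\bar c\,\sigma_1^2\,\bar b,
\qquad b=\sigma_2^2\sigma_3^2\cdots\sigma_{n-1}^2 .
\]
Let $R_M$ be the set of braids obtained from $a_M$ by repeated \emph{rotations} $uv\mapsto vu$, with $u,v$ positive. Let $\tau$ be conjugation by $\Delta$.

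\emph{Counting rotations.} Take any positive words for $c$ and $\bar c$, and read $a_M$ cyclically. Consider two consecutive occurrences of $\sigma_i$ that are not both in $c$ or both in $\bar c$. The number of letters $\sigma_{i\pm1}$ between them is either zero or at least two. Hence, after any rotations and commutations, a relation of length three can apply only inside $c$ or inside $\bar c$.

It follows that the number of elements of $R_M$ in which the block $\sigma_1^M$ is not cut does not depend on $M$. If the block is cut, the neighbouring copies of $\bar b$ and $b$ lie entirely before and after the cut. These elements are
\[
\sigma_1^{M-j}\,v\,b\,\bar c\,\sigma_1^2\,\bar b\,u\,\sigma_1^j,
\qquad 0<j<M,\quad c=uv .
\]
They are distinct, since $u\sigma_1^j$ is the product of the letters that commutations can place after the last $\sigma_2$. Therefore $\#R_6-\#R_4=2e(c)$. Also $R_M$ and $\tau(R_M)$ are disjoint, because positive words for elements of $R_M$ contain $\sigma_1$ exactly $M+2$ times and $\sigma_{n-1}$ four times.

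\emph{All positive conjugates.} We show that $C^+(a_M)=R_M\cup\tau(R_M)$. The set $C^+(a_M)$ is connected under conjugation by simple braids \cite{EM}. So it suffices to consider a positive $x'=y^{-1}xy$ with $x\in R_M$ and $y$ simple.

Name the strands by their initial positions in $a_M$. Each pair crosses equally often in $x$ and in $x'$. Strand $n$ crosses none of $1,\dots,n-2$, and these are connected by crossings, so it lies on one side of all of them. Likewise strand $1$ lies on one side of all of $3,\dots,n$. Thus $y$ crosses either none of these pairs or all of them.

Suppose it crosses none. For positive $u$ put $u\backslash y=u^{-1}(u\vee y)$, which is simple. If $x=uv$, then $u\backslash y$ conjugates $vu$ to a rotation of $x'$, and it still does not cross strands $1$ and $n$. We may therefore assume that $x$ begins with $\sigma_1^2b$. The braid relations give
\[
(\sigma_1^2b)\backslash\sigma_i=\sigma_{i-1}\sigma_i\cdots\sigma_{n-1}
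\qquad(2\le i\le n-1).
\]
If $\sigma_i\pre y$ with $i\ge2$, this braid is a prefix of $(\sigma_1^2b)\backslash y$. It makes strand $n$ cross one of $1,\dots,n-2$, which is excluded.

So $\sigma_1$ is the only possible first letter of $y$, and $y=\sigma_1\sigma_2\cdots\sigma_j$ for some $j\ge0$. Strand $1$ may cross only strand $2$, so $y\in\{1,\sigma_1\}$ and $x'\in R_M$.

If $y$ crosses all those pairs, the simple braid $y'=\Delta y^{-1}$ crosses none, and $y'xy'^{-1}=\tau(x')$. The cyclic word contains $\bar b\sigma_1^2$, so the same argument applies to the reversed words. It gives $\tau(x')\in R_M$. We conclude that
\[
\#C^+(a_6)-\#C^+(a_4)=4e(c).
\]

\emph{Super summit sets.} Let $N$ be the length of $a_M$, and put $a'_M=a_M\sigma_{n+1}^N\in B_{n+2}$. By linking numbers, a positive conjugate of $a'_M$ consists of a positive conjugate of $a_M$ with the two new strands on its left or on its right. All of these have infimum $0$ and supremum $N$, so they form $C^{sum}(a'_M)$. Hence $\#C^{sum}(a'_M)=2\,\#C^+(a_M)$.
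\end{proof}

\end{document}
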